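\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\I}{\mathbb I}
\newcommand{\kk}{\Bbbk}
\newcommand{\bK}{\mathbb K}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\U}{\mathbf U}
\newcommand{\Ub}{\overline{\mathbf U}}
\newcommand{\Ui}{\mathbf U^\imath_\mu}
\newcommand{\W}{\mathbf W}
\newcommand{\Z}{\mathbf Z}
\newcommand{\m}{\mathbf m}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\fS}{\mathfrak S}
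\newcommand{\fa}{\mathfrak a}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\spe}{sp}

\begin{document}
\title[Images and kernels of $\mathrm i$GKLO representations]{Images and kernels of $\mathrm i$GKLO representations of shifted affine $\mathrm i$quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B37.}
\keywords{Affine iquantum groups, difference operators, shuffle algebras}

\begin{abstract}
We determine the image and the kernel of the iGKLO representations of shifted affine iquantum groups of quasi-split ADE type. The image is free over its Gelfand--Tsetlin subalgebra, with a basis of monopole operators. The kernel is the saturation of the ideal of evident truncation relations, and it has generators with explicit leading terms. The evident relations suffice for all coweights exactly in diagonal type and in the split types $A_1$ and $A_2$. The representations are jointly faithful, which gives a PBW theorem for every shift.
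\end{abstract}
\maketitle

\section{Introduction}

Shifted Yangians and shifted quantum affine algebras act by difference operators through the GKLO representations \cite{GKLO,KWWY,FT19}. The images, called truncations, quantize affine Grassmannian slices and Coulomb branches. Since a truncation is defined as an image, one has to ask which operators it contains and what its defining relations are. The expected relations are the evident ones, which say that certain series of Cartan elements become polynomials; see \cite{KWWY} and \cite[\S8]{FT19}.

For symmetric pairs, Lu, Wang and Weekes \cite{LWW26} introduced the shifted affine iquantum groups $\Ui$ of quasi-split ADE type and their iGKLO representations $\Phi=\Phi^\lambda_\mu$, following the rational case \cite{LWW25}. The split case also appears in \cite{LPa}. Appel, Li, Prze\'zdziecki and Vlaar \cite{ALPV} have since obtained such representations for Kac--Moody types by restricting ordinary GKLO representations. Shen, Su, Wang and Xiong \cite{SSWX} constructed homomorphisms to $K$-theoretic Coulomb branch algebras when no two fixed nodes are adjacent. Li and Prze\'zdziecki \cite{LPb} proved a PBW theorem for antidominant shifts in split type A. Weight modules over the rational truncations are studied in \cite{SSX}. To our knowledge, neither the image nor the kernel of $\Phi$ has been determined.

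The purpose of this paper is to determine both, for every quasi-split ADE diagram and all $\lambda\geq\mu$. As in \cite{FT19,SSWX}, we adjoin square roots of determinants; in split type this adds nothing. The results are as follows.
\begin{itemize}
\item The image of $\Phi$ is a free module over a ring $\La$ of symmetric Laurent polynomials. It has a filtration whose graded pieces are given by explicit monopole operators (Theorem~\ref{thm:image}).
\item The kernel has generators of bounded degree with explicit leading terms. It is the saturation of the ideal $\cJ$ of evident truncation relations. It equals $\cJ$ for all $\lambda,\mu$ \emph{if and only if} each component of the Satake diagram is diagonal, or split of type $A_1$ or $A_2$ (Theorem~\ref{thm:kernel}).
\item For fixed $\mu$ the maps $\Phi^\lambda_\mu$ are jointly faithful, and $\Ui$ satisfies the PBW theorem (Theorem~\ref{thm:faithful}).
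\end{itemize}
In diagonal type, the second result gives the presentation expected in \cite[\S8]{FT19}, for generic $q$ and for the form of the algebra used here. Apart from the three types listed, the analogous statement is false. The lower terms of the additional relations are found by a finite recursion; we have no closed formula for them.

The proofs compare a lower bound for the image, coming from the shuffle algebra, with an upper bound, coming from poles of coefficients. Several ingredients are known for ordinary quivers. The passage from shuffle elements to monopole operators is due to Finkelberg and Tsymbaliuk \cite{FT19b,Ts}. For the filtration by multipartitions and generation by fundamental monopole operators, see \cite{BFN,We,JN,MW}. The analysis of poles follows an idea of Ginzburg, Kapranov and Vasserot \cite{GKV}. We prove what we need of these. The new difficulty is that the involution lets one difference operator undo another, and this is also the source of the additional relations.

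The formulas in \cite[Theorem 3.1]{LWW26} need two corrections, explained in Remark~\ref{rem:compare}. For that reason we include a short proof that $\Phi$ exists.

Section~\ref{sec:alg} recalls the algebras, and Section~\ref{sec:main} defines $\Phi$ and states the theorems. Section~\ref{sec:exist} verifies the relations. Section~\ref{sec:image} treats the image and faithfulness, and Section~\ref{sec:kernel} treats the kernel.

\section{Shifted affine iquantum groups and shuffle algebras}\label{sec:alg}

\subsection{Shifted affine iquantum groups}
Let $(c_{ij})_{i,j\in\I}$ be a direct sum of Cartan matrices of type ADE, and let $\tau$ be a diagram involution with fixed set $\I_0$. Write $i\sim j$ if $c_{ij}=-1$. A \emph{Satake component} is the union of a connected component of $\I$ and its image under $\tau$. It is \emph{diagonal} if these two differ. We work over $\kk=\mathbb C(q^{1/2})$, and put $[2]=q+q^{-1}$ and $\delta(u)=\sum_{r\in\bZ}u^r$.

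Let $\mu$ be a coweight and $\ell_i=\langle\mu,\alpha_i\rangle$. Form the series
\begin{gather*}
B_i(u)=\sum_{s\in\bZ}B_{i,s}u^{-s},\qquad
\Theta_i(u)=\bK_{\tau i}\Big(u^{\ell_{\tau i}}+(q-q^{-1})\sum_{r>-\ell_{\tau i}}\Theta_{i,r}u^{-r}\Big),\\
C_i(u,v)=\kappa_{c_{i,\tau i}}\,\delta(uv)\big(\Theta_i(u)-\Theta_{\tau i}(v)\big),\qquad
\kappa_0=-\kappa_2=\frac1{q-q^{-1}},\quad \kappa_{-1}=\frac1{q^2-1}.
\end{gather*}
Our $\Theta_i(u)$ is denoted $\acute\Theta_i(u)$ in \cite{LWW26}.

\begin{dfn}[\cite{LWW26}]
The algebra $\Ui$ is generated by the $B_{i,s}$ and by pairwise commuting elements $\Theta_{i,r}$, $\bK_i^{\pm1}$, subject to
\begin{gather}
\Theta_i(u)B_j(v)=h_{ij}(u,v)B_j(v)\Theta_i(u),\quad
h_{ij}=\frac{(q^{c_{ij}}u-v)(q^{c_{\tau i,j}}u^{-1}-v)}{(u-q^{c_{ij}}v)(u^{-1}-q^{c_{\tau i,j}}v)},\label{U1}\\
[B_i(u),B_j(v)]=\delta_{j,\tau i}C_i(u,v)\qquad(c_{ij}=0),\label{U2}\\
(u-q^{c_{ij}}v)B_i(u)B_j(v)+(v-q^{c_{ij}}u)B_j(v)B_i(u)=\delta_{j,\tau i}(u-v)C_i(u,v)\quad(c_{ij}\ne0),\label{U3}
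\end{gather}
and, for $i\sim j$, to the Serre relation
\begin{multline}\label{U4}
\Sym_{u_1,u_2}\big(B_i(u_1)B_i(u_2)B_j(v)-[2]B_i(u_1)B_j(v)B_i(u_2)+B_j(v)B_i(u_1)B_i(u_2)\big)\\
=\begin{cases}
0,&\tau i\ne i,j,\\[2pt]
\dfrac{(q^{-1}-q)(u_1-u_2)v}{(u_1-qv)(u_2-qv)}\,C_i(u_1,u_2)B_j(v),&\tau i=i,\\[10pt]
\Sym_{u_1,u_2}\dfrac{(1-q^4)u_1(u_2-v)}{(q^2u_2-u_1)(qu_1-v)}\,C_i(u_2,v)B_i(u_1),&\tau i=j.
\end{cases}
\end{multline}
A rational function multiplying $\Theta_i(s)$ is expanded in $s^{-1}$, after putting $t=s^{-1}$ if a factor $\delta(st)$ is present.
\end{dfn}

Let $F_n\Ui$ be the span of the monomials containing at most $n$ generators $B_{i,s}$. Let $U^+$ be the algebra generated by the $B_{i,s}$ subject to \eqref{U2}--\eqref{U4} with zero right-hand sides. It is the positive half of the quantum loop algebra. The true right-hand sides have lower degree, so there is a surjection
\begin{equation}\label{pbw}
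\kk[\Theta_{i,r},\bK_i^{\pm1}]\otimes U^+\longrightarrow\gr\Ui .
\end{equation}

\subsection{The shuffle algebra}
For $\m\in\mathbb N^\I$ take $m_i$ variables $t_{i,k}$ of \emph{color} $i$, and let $n=|\m|=\sum m_i$. Let $\Sigma_\m$ be the ring of Laurent polynomials symmetric in each color, and let $\Sym$ be the sum over color-preserving permutations. Fix a total order on $\I$. For variables $s,t$ of colors $i,j$ put
\[
\omega(s,t)=\frac{q^2s-t}{s-t}\quad(i=j),\qquad \omega(s,t)=\pm(s-qt)\quad(i\sim j),\qquad\omega(s,t)=1\quad(c_{ij}=0),
\]
with the sign $+$ if $i<j$. The shuffle product on $\bigoplus\Sigma_\m$ is
\[
F*F'=\sum F(T)F'(T')\prod_{s\in T,\,t\in T'}\omega(s,t),
\]
summed over splittings of the variables. Let $S=\bigoplus S_\m$ be the subalgebra generated by the elements in one variable. We use the theorem of Negu\c t and Tsymbaliuk \cite{NT} that $B_{i,s}\mapsto t_{i,1}^s$ defines an isomorphism $U^+\cong S$. (Their shuffle factors differ from $\omega$ by symmetric factors.)

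An \emph{order} $o$ is an enumeration $t_1,\dots,t_n$ of the variables; let $i_1,\dots,i_n$ be their colors. Then
\[
\omega_o:=\prod_{k<l}\omega(t_k,t_l)=\pm\frac{E_o\Delta_o}{V_o},
\]
where $E_o$ is the product of the $t_k-qt_l$ over $k<l$ with $i_k\sim i_l$, and $\Delta_o$ and $V_o$ are the products of the $q^2t_k-t_l$ and of the $t_k-t_l$ over $k<l$ with $i_k=i_l$. The constant term of $f(t)B_{i_1}(t_1)\cdots B_{i_n}(t_n)$ in $U^+$ corresponds to $\Sym(f\omega_o)$. Put
\[
\Delta=\Delta_\m=\prod_i\prod_{k\ne l}(q^2t_{i,k}-t_{i,l}).
\]

\begin{lem}\label{lem:sph}
We have $\Delta_\m\Sigma_\m\subset S$. For $N\le|\m|$ this space lies in $\sum_{|\m'|=N}\Delta_{\m'}\Sigma_{\m'}*S$.
\end{lem}
\begin{proof}
Since $q$ is not a root of unity, at any point of the torus the variables can be ordered so that the value $qt$ never precedes the value $t$. So the $E_o$ have no common zero, and $1=\sum_og_oE_o$ for Laurent polynomials $g_o$. For $f\in\Sigma_\m$, the element $\Delta f$ is a nonzero multiple of $\sum_o\Sym(g_oE_o\Delta f)$. As $E_o\Delta/\omega_o$ is a polynomial, $\Delta f\in S$.

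Now split each order into its first $N$ variables $T$ and the rest $T'$. Then $E_o\Delta$ is a polynomial multiple of $\Delta(T)\Delta(T')\prod_{s\in T,t\in T'}\omega(s,t)$. Averaging over the permutations of $T$ and of $T'$ gives the second claim.
\end{proof}

\section{iGKLO representations and their truncations}\label{sec:main}

\subsection{Ring of difference operators}
Fix a dominant coweight $\lambda=\mu+\sum v_i\alpha_i^\vee$ with $v_i\in\mathbb N$, and put $d_i=\langle\lambda,\alpha_i\rangle$. Let $\widetilde R$ be the Laurent polynomial ring over $\kk$ in variables $z_{i,s}$ ($s\le d_i$) and $w_{i,r}^{1/2}$ ($r\le v_i$). Call the index $a=(i,r)$ \emph{positive} of color $i$. Attach to it a \emph{negative} index $\bar a$ of color $\tau i$, with $\bar{\bar a}=a$ and $w_{\bar a}^{1/2}=w_a^{-1/2}$. Let $\cP=\bigsqcup\cP_i$ be the set of all indices, sorted by color, and put $x_a=w_a/q$.

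Let $L$ be the lattice of functions $\nu\colon\cP\to\bZ$ with $\nu_{\bar a}=-\nu_a$. It acts on $\widetilde R$ by $\sigma^\nu(w_a^{1/2})=q^{-\nu_a}w_a^{1/2}$. Put $\mathscr A=\operatorname{Frac}(\widetilde R)\rtimes L$. Write $\sigma_a$ for $\sigma^\nu$ when $\nu_a=1$ and $\nu$ vanishes outside $\{a,\bar a\}$. Set
\begin{gather*}
W_i(u)=\prod_r w_{i,r}^{-1/2}\Big(1-\frac{w_{i,r}}u\Big),\qquad Z_i(u)=\prod_s\Big(1-\frac{z_{i,s}}u\Big),\qquad \Z_i(u)=Z_i(u)Z_{\tau i}(u^{-1}),\\
\phi_i=\prod_{a\in\cP_i}w_a^{1/2},\qquad P_i(u)=\prod_{a\in\cP_i}(u-w_a),\qquad
\W_i(u)=W_i(u)W_{\tau i}(u^{-1})=\frac{(-1)^{v_{\tau i}}P_i(u)}{\phi_iu^{v_i}} .
\end{gather*}
Let $\fS$ be the group of color-preserving permutations of $\cP$ commuting with the bar. It is a product of symmetric and hyperoctahedral groups, acting on $\widetilde R$ and $L$. Put
\[
R=\kk[z^{\pm1},w_a^{\pm1},\phi_i^{\pm1}],\qquad K=\operatorname{Frac}R,\qquad\La=R^{\fS}.
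\]

\subsection{iGKLO representations}
Orient the diagram so that $i\to j$ implies $\tau j\to\tau i$ unless $i,j\in\I_0$. Let $\wp_i$ be $\frac12$ if $\tau i\to i$, $-\frac12$ if $i\to\tau i$, and $0$ otherwise. Choose $\zeta_i\in\kk^\times$ and $\theta_i\in\{0,1\}$ such that
\begin{equation}\label{theta}
\theta_i=0\text{ unless $i\in\I_0$ and $i$ has no neighbor in $\I_0$.}
\end{equation}
With $\varkappa(u)=(1-qu)(1-q^{-1}u)/(1-u)^2$, define
\begin{equation}\label{Xi}
\Xi_i(u)=\zeta_i\zeta_{\tau i}\,\frac{uq^{\wp_i}-u^{-1}q^{-\wp_i}}{u-u^{-1}}\cdot\frac{\varkappa(u)^{\theta_i}\Z_i(u)\prod_{j\sim i}\W_j(u)}{\W_i(qu)\W_i(q^{-1}u)}=\Xi_{\tau i}(u^{-1}).
\end{equation}
Choose $\gamma_i\in\kk^\times$ so that $(1-q^2)^2\gamma_i\gamma_{\tau i}/(\zeta_i\zeta_{\tau i})$ equals $q^2$, $q^{3/2}$, $-q^{1-\theta_i}$ for $c_{i,\tau i}=0,-1,2$ respectively. For $a\in\cP_i$ put
\[
G_a(u)=\gamma_i\Big(\frac{1-qu}{1-u}\Big)^{\theta_i}Z_i(u)\prod_{j\sim i}G_{a,j}(u).
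\]
If $i,j$ are not both fixed, $G_{a,j}$ is $\W_j(u)$ for $j\to i$ and $1$ for $i\to j$. If both are fixed and $j\to i$, it is $\W_j(u)$ for positive $a$ and $1$ for negative $a$. If both are fixed and $i\to j$, it is $W_j(u^{-1})$. When $\theta_i=1$ the formula for $G_a$ does not depend on $a$, and we denote it by $G_i$. Put
\[
\chi_a=\Big(\Res_{u=x_a}\frac{G_a(u)}{u\W_i(qu)}\Big)\sigma_a,\qquad
\chi_{i,0}=\Res_{u=1}\frac{G_i(u)}{u\W_i(qu)}\ \text{ if }\theta_i=1,\qquad\chi_{i,0}=0\ \text{ if }\theta_i=0.
\]

Let $\U$ be obtained from $\Ui[z^{\pm1}]$ by adjoining commuting invertible elements $\phi_i$. They commute with the $\Theta_j(u)$ and satisfy $\phi_{\tau i}=\phi_i^{-1}$, $\phi_i=1$ for $i\in\I_0$, and $\phi_iB_j(u)=q^{\delta_{ij}-\delta_{\tau i,j}}B_j(u)\phi_i$. We give $z$ and $\phi_i$ degree zero.

\begin{prop}[cf.\ {\cite[Theorem 3.1]{LWW26}}]\label{prop:exist}
There is a homomorphism $\Phi=\Phi^\lambda_\mu\colon\U\to\mathscr A$ with $z_{i,s}\mapsto z_{i,s}$, $\phi_i\mapsto\phi_i$, and
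\[
\Theta_i(u)\mapsto\Xi_i(u),\qquad B_i(u)\mapsto\sum_{a\in\cP_i}\delta(x_a/u)\chi_a+\delta(u)\chi_{i,0}.
\]
\end{prop}

\begin{rem}\label{rem:compare}
For suitable $\gamma_i$, these are the formulas of \cite{LWW26} up to an automorphism of $\mathscr A$ multiplying each $\sigma_a$ by a function of $w_a$, with two exceptions.

First, when $c_{i,\tau i}=0$, the image of $B_i(u)$ given there must be multiplied by $q^{1/2}$. One sees this from \eqref{U2} with $v_i=1$ and $v_{\tau i}=0$.

Second, \cite{LWW26} allows $\theta_j=1$ for a fixed node $j$ with a fixed neighbor $i$, provided $\theta_i=0$. Then \eqref{U4} fails. Its right side contains a nonzero multiple of $\delta(q/u_1)\delta(qu_2)\delta(v)\,\Xi_i(q)\chi_{j,0}$, and its left side has no term supported at that point. For example, if $\lambda=\mu=0$ the left side is zero. So \eqref{theta} is exactly the range in which those formulas are valid.
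\end{rem}

\subsection{The truncation relations}
Let $U^0=\kk[z^{\pm1},\phi_i^{\pm1},\bK_i^{\pm1},\Theta_{i,r}]$. There are unique series
\[
A_i(u)\in(-u)^{v_{\tau i}}\phi_i^{-1}\big(1+u^{-1}U^0[[u^{-1}]]\big)
\]
such that \eqref{Xi}, with $A$ in place of $\W$, equals $\Theta_i(u)$ up to a factor independent of $u$. Indeed, taking logarithms gives linear systems whose matrices are $q^r+q^{-r}$ minus the adjacency matrix, and these are invertible. By uniqueness, $\Phi(A_i(u))=\W_i(u)$, and \eqref{U1} gives
\begin{equation}\label{AB}
B_j(v)A_i(u)=\Big(\frac{qu-v}{u-qv}\Big)^{\delta_{ij}}\Big(\frac{uv-q}{quv-1}\Big)^{\delta_{\tau i,j}}A_i(u)B_j(v).
\end{equation}
The element $\Phi(\bK_i)$ is a scalar times a monomial in $z$ and $\phi$. Let $\Ub$ be the quotient of $\U$ by the coefficients of the relations
\begin{equation}\label{T1}
A_i(u)=A_{\tau i}(u^{-1}),\qquad \bK_i=\Phi(\bK_i).
\end{equation}
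They force each $A_i(u)$ to be a Laurent polynomial, and they reduce $U^0$ to $\La$. So $\La\subset\Ub$, and we write $\W_i$ for $A_i$ there. Let $\cJ\subset\Ub$ be the ideal generated by the coefficients of
\begin{equation}\label{T2}
\W_i(qu)B_i(u)-\delta(u)\W_i(q)\chi_{i,0}\qquad(i\in\I);
\end{equation}
note that $\W_i(q)\chi_{i,0}\in\La$. For $i\ne\tau i$ these vanish already in $\Ub$, because the right side of \eqref{AB} must be a Laurent polynomial in $u$. Put
\[
\cT=\Phi(\U),\qquad \cK=\ker(\Phi\colon\Ub\to\mathscr A).
\]
Clearly $\cJ\subset\cK$. The algebra $\cT$ is the \emph{truncated shifted affine iquantum group}.

\subsection{Main results}
Let $A=\{a_1,\dots,a_n\}\subset\cP$ be disjoint from $\bar A$. For $\nu\in L$ let $A_k=\{a:\nu_a\ge k\}$. Define the monopole operators
\[
e_A=\frac{\Delta}{\omega_o}(x_{a_1},\dots,x_{a_n})\,\chi_{a_1}\cdots\chi_{a_n},\qquad e_\nu=e_{A_1}e_{A_2}\cdots .
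\]
By \eqref{C2} below, $e_A$ does not depend on the enumeration. A product formula for $e_\nu$ is given in \eqref{enu}. Every $D\in\mathscr A$ is uniquely a sum $\sum f_\nu(D)e_\nu$ with rational coefficients. The \emph{height} of $\nu$ is the pair $(|\nu|,\|\nu\|)$, ordered lexicographically, where
\[
|\nu|=\sum_{\nu_a>0}\nu_a,\qquad\|\nu\|=\sum_{\nu_a>0}\nu_a^2 .
\]
Let $\cT_{\le h}$ and $\cT_{<h}$ consist of the elements of $\cT$ whose terms have height $\le h$ and $<h$.

\begin{thm}[Image]\label{thm:image}\leavevmode
\begin{enumerate}
\item The coefficients $f_\nu$ give an isomorphism $\cT_{\le h}/\cT_{<h}\cong\bigoplus_\nu R^{\fS_\nu}$, where $\nu$ runs over representatives of the $\fS$-orbits of height $h$. In particular, $\cT$ is a free $\La$-module.
\item If all terms of $D\in\cT$ have $|\nu|\le n$, then $D\in\Phi(F_n\U)$.
\end{enumerate}
\end{thm}

By \eqref{pbw} there is a surjection $\La\otimes S\to\gr\Ub$. A \emph{lift} of $F\in\La\otimes S_\m$ is an element of $F_{|\m|}\Ub$ representing the image of $F$. For each $\m$ and $i$, divide $P_i(u)$ by the monic polynomial
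\[
Q_i(u)=\prod_k(u-qt_{i,k})\prod_k(u-q^{-1}t_{\tau i,k}^{-1}).
\]
Let $I_\m\subset\La\otimes\Sigma_\m$ be the ideal generated by the coefficients of the remainders, for all $i$.

\begin{thm}[Kernel]\label{thm:kernel}\leavevmode
\begin{enumerate}
\item Every element of $\Delta_\m I_\m$ has a lift in $\cK$. Any choice of such lifts, for all $\m$ with $|\m|\le1+\sum v_i$, generates $\cK$.
\item An element $X\in\Ub$ lies in $\cK$ if and only if $sX\in\cJ$ for some product $s$ of elements $P_i(\pm q^{k/2})$, $k\in\bZ$.
\item We have $\cK=\cJ$ for all $\lambda,\mu$ if and only if each Satake component is diagonal, or split of type $A_1$ or $A_2$. If all components are diagonal, then $\Ub\cong\cT$.
\end{enumerate}
\end{thm}

\begin{thm}[Faithfulness]\label{thm:faithful}
For every $\mu$ the map \eqref{pbw} is bijective. Each nonzero element of $\Ui$ has nonzero image under $\Phi^\lambda_\mu$ once all $v_i$ and $d_i$ are large enough, for example for $\lambda=\mu+2N\rho^\vee$ with $N\gg0$.
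\end{thm}

\section{Proof of Proposition \ref{prop:exist}}\label{sec:exist}

\subsection{Relations among the $\chi_a$}
For indices $a,b$ of adjacent colors, write $b\to a$ if $w_b$ is a root of $G_a$. Exactly one of $b\to a$ and $a\to b$ holds, and $b\to a$ is equivalent to $\bar a\to\bar b$. For $a\in\cP_i$ we have
\begin{equation}\label{chi}
\chi_a=(\text{a function of $w_a^{1/2}$ and $z$})\cdot\frac{\prod_{b\to a}w_b^{-1/2}(1-w_b/x_a)}{\prod_{b\in\cP_i}w_b^{-1/2}(1-w_b/w_a)}\,\sigma_a,
\end{equation}
where both products omit $b=a,\bar a$.

\begin{lem}
For $a\in\cP_i$ and $b\ne a,\bar a$, with $x=x_a$ and $c=c_{i,\tau i}$, we have
\begin{gather}
\omega(x_b,x_a)\chi_a\chi_b=\omega(x_a,x_b)\chi_b\chi_a,\label{C2}\\
\chi_a\chi_{\bar a}=\kappa_c\,\frac{x-x^{-1}}{x-q^cx^{-1}}\,\Res_{u=x}\frac{\Xi_i(u)}u.\label{C3}
\end{gather}
Relation \eqref{C2} also holds with $\chi_{j,0}$ in place of $\chi_b$ and $1$ in place of $x_b$.
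\end{lem}
\begin{proof}
Compute the ratio of $\chi_a\chi_b$ to $\chi_b\chi_a$ from \eqref{chi}. A factor of $\chi_a$ indexed by $\bar b$ occurs together with a factor of $\chi_b$ indexed by $\bar a$, and their contributions cancel. The other factors contribute $(q^2x_a-x_b)/(x_a-q^2x_b)$ for equal colors and $(x_a-qx_b)/(qx_a-x_b)$ for adjacent colors. This is \eqref{C2}. The element $\chi_{j,0}$ is a scalar times $Z_j(1)\prod_{k\to j}\W_k(1)/\W_j(q)$, and applying $\sigma_a$ to it gives the same ratios with $x_b=1$.

For \eqref{C3}, the coefficient of $\chi_a$ is $G_a(x)/(w_a\W_i'(w_a))$, and $w_{\bar a}\W'_{\tau i}(w_{\bar a})=-w_a\W_i'(w_a)$. Moreover,
\begin{align*}
\sigma_a\big(w_a\W_i'(w_a)\big)&=\frac{q}{1-q^2}\,\W_i(x/q)\Big(\frac{x/q-q/x}{x-1/x}\Big)^{\delta_{i,\tau i}},\\
G_a(x)\,\sigma_a\big(G_{\bar a}(x_{\bar a})\big)&=\gamma_i\gamma_{\tau i}\,(q\varkappa(x))^{\theta_i}\Z_i(x)\prod_{j\sim i}\W_j(x),
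\end{align*}
except that the last expression has the extra factor $(x-q/x)/(qx-1/x)$ if $i\to\tau i$. Substituting the value of $\gamma_i\gamma_{\tau i}$ gives \eqref{C3}.
\end{proof}

\subsection{Relations \eqref{U1}--\eqref{U3}}
The series $\Xi_i$ has degree $\ell_{\tau i}$ and an invertible leading coefficient. Relation \eqref{U1} holds because $\W_i(u)$ and the image of $B_j(v)$ satisfy \eqref{AB}.

The image of a product of currents is a finite sum of terms $\prod_k\delta(p_k/u_k)\cdot D$, and we compare such sums point by point. For a rational function $r(u)$ with simple poles in the punctured line, the difference of its expansions at $\infty$ and at $0$ is
\[
\sum_p\delta(p/u)\Res_{u=p}\frac{r(u)}u .
\]
On the left of \eqref{U2} and \eqref{U3}, the terms $\chi_a\chi_a$ are killed by the linear factors. The terms covered by \eqref{C2} cancel in pairs. By \eqref{C3}, the terms $\chi_a\chi_{\bar a}$ and $\chi_{\bar a}\chi_a$ match the poles of $\Xi_i$ at $x_a$ and $q^2x_a$. If $\theta_i=1$, the last pole is matched by the identity $2(1-q^2)\chi_{i,0}^2=\kappa_2\Res_{u=1}(u-u^{-1})\Xi_i(u)/u$, which follows from the definitions.

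\subsection{The Serre relation \eqref{U4}}
At every point that occurs we have $u_k\ne qv$. Put $\eta_k=(qu_k-v)/(u_k-qv)$, and use \eqref{U3} to move $B_j(v)$ to the right. This multiplies $B_i(u_1)B_i(u_2)B_j(v)$ by
\[
1-[2]\eta_2+\eta_1\eta_2=\frac{(q^{-1}-q)\,v\,(u_1-q^2u_2)}{(u_1-qv)(u_2-qv)}.
\]
For $j\ne\tau i$, applying \eqref{U3} to the pair $(i,i)$ now gives \eqref{U4} at each point. When $i=\tau i$, we must also check that the rational factor in \eqref{U4} creates no new poles. By \eqref{theta} we have $\theta_j=0$, so $v=x_b$ for some $b\in\cP_j$. The possible poles $u_1=w_b^{\pm1}$ are zeros of $\Xi_i$.

For $j=\tau i$, moving $B_j(v)$ leaves the terms
\[
\Sym_{u_1,u_2}\frac{u_2-v}{v-u_2/q}\Big((\eta_1-[2])B_i(u_1)C_i(u_2,v)+C_i(u_2,v)B_i(u_1)\Big).
\]
On $u_2v=1$ we have
\[
1+\frac{\eta_1-[2]}{h_{ii}(u_2,u_1)}=\frac{(1-q^4)u_1(v-u_2/q)}{(q^2u_2-u_1)(qu_1-v)}.
\]
This proves \eqref{U4} except at the points arising from the indices $a,a,\bar a$. For those, put $x=x_a$ and
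\[
r(u)=\frac{(1-q^4)\kappa_{-1}\,x\,(u-u^{-1})\,\Xi_i(u)}{(q^2u-x)(qx-u^{-1})\,u}.
\]
This function is regular at $u=w_{\bar a}$, which is a zero of $\Xi_i$. By \eqref{C3} and \eqref{U1}, its residues at $x$, $q^2x$ and $q^{-2}x$ are $-[2]\chi_a\chi_{\bar a}$, $\chi_{\bar a}\chi_a$ and $\sigma_a(\chi_a\chi_{\bar a})$. Multiplied on the right by $\chi_a$, these are the three terms on the left of \eqref{U4}. The proposition follows.\qed

\section{Proof of Theorems \ref{thm:image} and \ref{thm:faithful}}\label{sec:image}

\subsection{Leading terms}
Let $\pi=(\pi_{i,r})$ be an $\I$-tuple of partitions of sizes $\m$, and put $\|\pi\|=\sum\pi_{i,r}^2$. Attach a variable $y_{i,r}$ to each nonzero part. Let $Y_\pi$ be the ring of Laurent polynomials in these variables that are symmetric in equal parts of the same color. Define $\spe_\pi\colon\Sigma_\m\to Y_\pi$ by evaluating at the strings
\[
y_{i,r},\ q^{-2}y_{i,r},\ \dots,\ q^{2-2\pi_{i,r}}y_{i,r}.
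\]
Let $T_k=\{y_{i,r}:\pi_{i,r}\ge k\}$, and let $\m_k$ count its elements by color. The \emph{type} of $\nu\in L$ is the tuple of partitions formed by its positive values. It determines the orbit $\fS\nu$.

\begin{lem}\label{lem:prod}
Let $F=\Delta_{\m_1}f_1*\Delta_{\m_2}f_2*\cdots$ with $f_k\in\Sigma_{\m_k}$. Then $\spe_{\pi'}F=0$ if $\pi'\ne\pi$ and $\|\pi'\|\ge\|\pi\|$. Moreover, $\spe_\pi F=N_\pi\prod_kf_k(q^{2-2k}T_k)$, where $N_\pi\in Y_\pi$ is nonzero and independent of the $f_k$. These values span $N_\pi Y_\pi$.
\end{lem}
\begin{proof}
Both $\omega(t,q^2t)$ and $\Delta$ vanish on consecutive members of a string. So in a nonzero term of $\spe_{\pi'}F$, the successive members of each string go to strictly later factors. If the $k$th factor meets the set $A_k$ of strings, then
\[
\|\pi'\|=\sum_{k,l}|A_k\cap A_l|\le\sum_{k,l,i}\min(m_{k,i},m_{l,i})=\|\pi\|.
\]
Equality holds only if $A_1\supset A_2\supset\cdots$. In that case $\pi'=\pi$, and there is a single term, with $N_\pi\ne0$. Finally, $Y_\pi$ is generated by the power sums, with exponents in $\bZ$, of each color in $T_k\setminus T_{k+1}$. These are differences of power sums in $T_k$ and $T_{k+1}$.
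\end{proof}

\begin{lem}\label{lem:symbol}
Let $X$ be a lift of $F\in\La\otimes S_\m$. If $|\nu|>|\m|$, then $f_\nu(\Phi X)=0$. If $|\nu|=|\m|$, then $f_\nu(\Phi X)=0$ unless the type $\pi$ of $\nu$ has sizes $\m$. In that case $f_\nu(\Phi X)$ is the value of $\spe_\pi F/N_\pi$ at the $x_a$ with $\nu_a>0$.
\end{lem}
\begin{proof}
Take $F=\Sym(f\omega_o)$. The terms of top degree come from words $\chi_{a_1}\cdots\chi_{a_n}$ that contain no pair $a,\bar a$. In such a word the successive occurrences of $a$ have spectral values $x_a,q^{-2}x_a,\dots$. By \eqref{C2}, the word divided by $\omega_o$ at these values depends only on $\nu$. Evaluating it on the word defining $e_\nu$ shows that this quotient is $e_\nu/N_\pi$. Summing $f\omega_o$ over the words gives $\spe_\pi F$, since the permutations that reverse two members of a string contribute zero.
\end{proof}

\begin{lem}\label{lem:fact}
If $\nu$ has type $\pi$, evaluation at the $x_a$ maps $\La\otimes Y_\pi$ onto $R^{\fS_\nu}$, and its kernel is generated by $I_{\m_1}$ evaluated at $T_1$. If no $\nu$ has type $\pi$, then $I_{\m_1}$ is the unit ideal.
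\end{lem}
\begin{proof}
An element of type $\pi$ exists exactly when $\deg Q_i\le\deg P_i$ for all $i$, with $Q_i$ formed from $T_1$. Otherwise some remainder is the monic polynomial $P_i$ itself.

Suppose $\nu$ exists. Dividing by the ideal imposes factorizations $P_i=Q_iP_i^\circ$ with $P_i^\circ$ monic. The polynomial $P_{\tau i}^\circ$ is then the reciprocal of $P^\circ_i$; in particular, $P_i^\circ$ is palindromic if $i=\tau i$. So the quotient is obtained from $Y_\pi[z^{\pm1}]$ by adjoining the coefficients of universal polynomials $P_i^\circ$ of this kind, with invertible constant terms, and the square roots $\phi_i$. By the fundamental theorem on symmetric functions, this ring is $R^{\fS_\nu}$, with $P_i^\circ$ the product of the $u-w_a$ over $a\in\cP_i$ with $\nu_a=0$.
\end{proof}

\subsection{Divisibility of leading coefficients}
\begin{lem}\label{lem:upper}
Let $D\in\cT$. Then $f_\nu(D)\in K$ and $f_{s\nu}(D)=sf_\nu(D)$ for $s\in\fS$. If $\nu$ has maximal height among the terms of $D$, then $f_\nu(D)\in R$.
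\end{lem}
\begin{proof}
\emph{Step 1: symmetry.} The relations \eqref{C2}, \eqref{C3} and $\chi_af=\sigma_a(f)\chi_a$ reduce every word in the $\chi_a$ to a $K$-multiple of some $e_\nu$. So they are defining relations for the algebra $\bigoplus Ke_\nu$, which contains $\cT$. They are permuted by $\fS$. Hence $\fS$ acts on this algebra by $s\chi_a=\chi_{sa}$. It fixes $\cT$ and sends $e_\nu$ to $e_{s\nu}$, which proves the first assertion. These relations do not involve the orientation of the edges within $\I_0$, so we may change that orientation without changing the $f_\nu$.

Since $\widetilde R\cap K=R$, it remains to show that $f_\nu(D)$ is regular along each prime divisor $H$ of $\widetilde R$.

\emph{Step 2: a formula for $e_\nu$.} Write $\doteq$ for equality up to a unit of $\widetilde R$. The function in \eqref{chi} is $\doteq g_a(w_a)$, where $g_a(w)$ is $Z_i(w/q)$ multiplied by
\[
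w^2-q\ \ \text{if }\bar a\to a,\qquad \frac1{w^2-1}\ \ \text{if }i\in\I_0,\ \theta_i=0,\qquad\frac1{(w+1)(w-q)}\ \ \text{if }\theta_i=1,
\]
and by $1$ otherwise. Let $[a,b]$ denote a pair with $b\ne a,\bar a$, identified with $(\bar b,\bar a)$. View a word as a path in $L$ starting at $0$. Its coefficient is a product of the following factors:
\begin{itemize}
\item $g_a(q^{-2k}w_a)$, for each step raising $\nu_a$ from $k$ to $k+1$;
\item $w_a-q^{2k+1}w_b$, for each $[a,b]$ with $b\to a$ and each step raising $\nu_a-\nu_b$ from $k$ to $k+1$;
\item $(w_a-q^{2k}w_b)^{-1}$, for each $[a,b]$ with equal colors and each such step.
\end{itemize}
In the word defining $e_A$, a difference $\nu_a-\nu_b$ fails to be monotone only for pairs with $a,b\in A$. The factors of these pairs are cancelled exactly by $\Delta/\omega_o$. The sets $A_k$ are nested, so no difference changes direction from one $e_{A_k}$ to another. Therefore
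\begin{equation}\label{enu}
e_\nu\doteq\prod_a\prod_{k=0}^{\nu_a-1}g_a(q^{-2k}w_a)\cdot
\frac{\prod_{[a,b],\ b\to a}\ \prod_{k=0}^{\nu_a-\nu_b-1}(w_a-q^{2k+1}w_b)}{\prod_{[a,b],\ \text{equal colors}}\ \prod_{k=0}^{\nu_a-\nu_b-1}(w_a-q^{2k}w_b)}\ \sigma^\nu .
\end{equation}

Call $H$ a \emph{wall} if some translate of a $\chi_a$ or $\chi_{i,0}$ has a pole along it. If $H$ is not a wall, all the factors listed above are regular along $H$. Every path from $0$ to $\nu$ picks up all the numerator factors of \eqref{enu}. So $f_\nu(D)$ is regular along $H$.

\emph{Step 3: walls.} A wall has an equation $w_a=q^{2k}w_b$ with $a,b\in\cP_i$ and $b\ne a,\bar a$, or an equation $w_a=\pm q^k$ with $a\in\cP_i$ and $i\in\I_0$. Attach to it the orthogonal affine reflection $s_H$ of $L$ with mirror $\nu_a-\nu_b=k$, respectively $\nu_a=k/2$. No numerator factor of \eqref{enu} vanishes on a wall. The coefficient of $e_\nu$ has a simple pole along $H$ if the mirror meets the segment $[0,\nu]$ and $s_H\nu\ne\nu$. Otherwise it is a unit along $H$.

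If the mirror misses $[0,\nu]$, then $s_H\nu$ has greater height than $\nu$. Indeed, $|\cdot|$ and $\|\cdot\|$ are $\fS$-invariant and convex, the second strictly so. Writing $D=\sum D_\nu\sigma^\nu$, it therefore suffices to prove:
\begin{quote}
$(*)$\quad $D_\nu$ has at most a simple pole along $H$, and it has no pole if $s_H\nu=\nu$ or $D_{s_H\nu}=0$.
\end{quote}

By Step 1 we may assume that all edges within $\I_0$ at $i$ point away from $i$. Then $G_a$ is the same for all $a\in\cP_i$, and all the $G_b$ involve the variables of colors $i,\tau i$ only through $\W_i$ and $\W_{\tau i}$. Let $K'$ be the field generated by $z$ and the $w_b^{1/2}$ of the other colors. Let $\cO$ be the ring of elements of $K'[w_a^{\pm1},\phi_i^{\pm1}:a\in\cP_i]$ invariant under the factor of $\fS$ that permutes $\cP_i$.

We claim that $\cT$ preserves $\cO$. This is clear for $\La$ and for $B_{j,s}$ with $j\ne i,\tau i$. For $f\in\cO$, the function $\Phi(B_{i,s})f$ is invariant and has at most simple poles on the divisors fixed by reflections, so it has none there. If $\theta_i=1$ there is also a possible pole at $w_a=q$. It cancels between the terms $\chi_a$ and $\chi_{i,0}$: their coefficients are residues of one function at two colliding poles, and $\sigma_af=f$ on that divisor. The same argument applies to $B_{\tau i,s}$, and the claim follows.

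Thus $D$ maps $\La$ to functions regular along $H$. This property is preserved by the operations
\[
D\longmapsto Df-\sigma^{\nu'}(f)D\qquad(f\in\La),
\]
which remove the term $\nu'$ and multiply $D_\nu$ by $\sigma^\nu f-\sigma^{\nu'}f$. On $H$, the multisets $\{q^{-2\nu_c}w_c:c\in\cP_j\}$ determine $\nu$ up to $s_H$. So for $\nu'\ne\nu,s_H\nu$ we can choose $f$ such that the multiplier is a unit along $H$. For $\nu'=s_H\nu\ne\nu$, the choice $f=\sum_{c\in\cP_i}w_c$ gives a multiplier with a simple zero. Remove all terms other than $\nu$ and apply the resulting operator to $1$. This proves $(*)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:image}}
By Lemma~\ref{lem:upper}, the map in (1) is well defined and injective. Let $f\in R^{\fS_\nu}$. By Lemmas~\ref{lem:sph} and \ref{lem:prod}--\ref{lem:fact}, some $X\in F_{|\nu|}\U$ has $f_\nu(\Phi X)=f$, with all terms outside $\fS\nu$ of smaller height. This proves surjectivity. Subtracting such elements and inducting on the height proves (2). Finally, each $R^{\fS_\nu}$ is free over $\La$, by the Pittie--Steinberg theorem \cite{St} for general linear and symplectic groups.\qed

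\subsection{Proof of Theorem \ref{thm:faithful}}
Take a nonzero element of degree $n$ in the source of \eqref{pbw}, and let $X\in F_n\Ui$ represent its image. Write one of its nonzero components as $\sum_kh_k\otimes F_k$, with linearly independent $F_k\in S_\m$ and nonzero $h_k$. For large $v_i$ there is $\nu$ whose type has sizes $\m$ and all parts equal to $1$. By Lemma~\ref{lem:symbol}, $f_\nu(\Phi X)$ is a nonzero multiple of $\sum_k\Phi(h_k)F_k(x_a:\nu_a=1)$. It suffices to show that this is nonzero, for then $X\notin F_{n-1}\Ui$ and $\Phi X\ne0$.

The $h_k$ involve only the $\bK_i$ and the first $N$ further coefficients of each $\Theta_i(u)$, for some $N$. By \eqref{Xi}, their images generate the same field over $\kk(w^{1/2})$ as the elements
\[
\prod_sz_{i,s},\qquad \sum_sz_{i,s}^r+\sum_sz_{\tau i,s}^{-r}\qquad(i\in\I,\ 1\le r\le N).
\]
These are algebraically independent if all $d_i>2N$. Indeed, a linear relation among their differentials gives, for each $i$, a Laurent polynomial with exponents in $[-N,N]$ vanishing at all $z_{i,s}$. It must be zero, so the relation is trivial. Hence the sum above is nonzero.\qed

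\section{Proof of Theorem \ref{thm:kernel}}\label{sec:kernel}

\subsection{Generators of the kernel}\label{ssec:gen}
Let $\mathcal N\subset\La\otimes S$ be the span of the homogeneous $F$ for which all the top coefficients in Lemma~\ref{lem:symbol} vanish. By Theorem~\ref{thm:image}(2), each such $F$ has a lift in $\cK$. We claim that
\begin{equation}\label{N}
\mathcal N=\sum_\m(\Delta_\m I_\m)*S .
\end{equation}
Since $\Delta$ vanishes on strings of length at least two, Lemma~\ref{lem:fact} gives $\Delta_\m I_\m\subset\mathcal N$. Hence the right side lies in $\mathcal N$.

For the converse, first let $F\in S_\m$, and let $\pi$ have maximal $\|\pi\|$ subject to $\spe_\pi F\ne0$. Apply Lemmas~\ref{lem:symbol} and \ref{lem:upper} with a larger $\lambda$, chosen so that type $\pi$ occurs. They give $\spe_\pi F\in N_\pi Y_\pi$. The same statement follows for $F\in\La\otimes S_\m$.

Now let $F\in\mathcal N$. By Lemma~\ref{lem:fact}, $\spe_\pi F/N_\pi$ lies in the ideal generated by $I_{\m_1}$. By Lemma~\ref{lem:prod}, we can cancel $\spe_\pi F$ by subtracting an element of $(\Delta_{\m_1}I_{\m_1})*S$, without changing the other specializations of the same or larger norm. After finitely many steps all specializations vanish, and so $F=0$. This proves \eqref{N}.

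If $|\m|=1+\sum v_i$, then $\sum\deg Q_i>\sum\deg P_i$, so $I_\m$ is the unit ideal. By Lemma~\ref{lem:sph}, larger $\m$ can be omitted from \eqref{N}. An element of $\cK\cap F_n\Ub$ is a sum of lifts of elements of $\mathcal N$ of degree $n$, modulo $F_{n-1}\Ub$. So (1) follows by induction on $n$.

\subsection{Consequences of the truncation relations}
Fix $\m$ with $|\m|=n$, and an order $o$. By \eqref{AB}, moving $P_i(u)$ to the left through $B_{i_1}(t_1)\cdots B_{i_{l-1}}(t_{l-1})$ turns it into
\begin{equation}\label{Pl}
P_i^{(l)}(u)=P_i(u)\prod_{k<l,\ i_k=i}\frac{u-t_k/q}{u-qt_k}\prod_{k<l,\ i_k=\tau i}\frac{u-q/t_k}{u-1/(qt_k)},
\end{equation}
expanded in $u^{-1}$. Let $\fa_o\subset\La[t^{\pm1}]$ be the ideal expressing that all the $P_i^{(l)}$ are polynomials and that $P^{(l)}_{i_l}(qt_l)=0$ for $l\le n$. By \eqref{T1} and \eqref{T2}, every lift of an element of
\[
J_\m=\sum_o\Sym(\fa_o\,\omega_o)\subset\La\otimes\Sigma_\m
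\]
lies in $\cJ+F_{n-1}\Ub$. By (1), we have $\cK=\cJ$ as soon as $\Delta_\m I_\m\subset J_\m$ for all $\m$.

Since $J_\m$ is an ideal, this inclusion can be checked locally. Extend scalars to $\bar\kk$, and fix a closed point $p$ of $\operatorname{Spec}\La[t^{\pm1}]$. Let $\widehat\cO$ be the completed local ring at $p$, and let $\Gamma$ be the group of color-preserving permutations of the variables that fix $p$. The completion of $J_\m$ is
\[
\widehat J=\sum_o\Sym_\Gamma\big(\widehat\cO\,\fa_o\,E_o\Delta_o/V_o\big)\subset\widehat\cO^\Gamma .
\]
Factor $Q_i=\prod_cQ_{i,c}$ according to the value $c$ of the roots at $p$. By the Chinese remainder theorem, it suffices to prove the following for each $(i,c)$:
\begin{equation}\label{goal}
\Delta\, r\in\widehat J\quad\text{for each coefficient $r$ of the remainder of $P_i$ modulo $Q_{i,c}$.}
\end{equation}

The \emph{position} of a variable is the pair formed by its color and its value at $p$. Call the positions $(i,c/q)$ and $(\tau i,1/(qc))$ \emph{leaving}, and the positions $(i,qc)$ and $(\tau i,q/c)$ \emph{entering}. These are the positions for which a denominator, respectively a numerator, in \eqref{Pl} vanishes at $u=c$.

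\begin{lem}\label{lem:order}
If in the order $o$ every leaving variable strictly precedes every entering variable, then all the coefficients $r$ lie in $\widehat\cO\fa_o$.
\end{lem}
\begin{proof}
Take $l$ just after the last leaving variable. Modulo $\fa_o$, the series \eqref{Pl} is a polynomial. Its denominator is divisible by $Q_{i,c}$, and the linear factors in its numerator are invertible modulo $Q_{i,c}$. So $Q_{i,c}$ divides $P_i$.
\end{proof}

Order the positions partially by $(j,t)<(k,qt)$ for $j\sim k$. For every order $o$ compatible with this, $E_o$ is a unit at $p$, and so $\Delta/(V_o\omega_o)\in\widehat\cO$.

\subsubsection{No entering position is $\le$ a leaving position}\label{sss:one}
Choose a compatible order that begins with the variables whose positions are $\le$ a leaving position. By Lemma~\ref{lem:order},
\[
|\Gamma|\,\Delta r=\Sym_\Gamma\big(r\,(\Delta/\omega_o)\,\omega_o\big)\in\widehat J .
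\]
So \eqref{goal} holds. This case applies unless $c^{\pm2}=q^{k+2}$, where $k\ge0$ is the length of a walk in the diagram from $i$ to $\tau i$. In particular, it always applies in a diagonal component.

We can now prove (2). Call the values $\pm q^{k/2}$ \emph{special}, and suppose that no $P_j$ has a special root at $p$. If no variable has a special value, then \eqref{goal} holds by the case just treated. Otherwise choose a compatible order whose first variable has a special value. Then $P_{i_1}(qt_1)\in\fa_o$ is a unit, so $\Delta\in\widehat J$.

Thus the module $(\Delta_\m I_\m+J_\m)/J_\m$ is supported on the countable union of the hypersurfaces $P_j(\pm q^{k/2})=0$. As $\bar\kk$ is uncountable, finitely many of them suffice. So some product $s$ as in (2) annihilates this module. By \eqref{N} and induction on the degree, each $X\in\cK$ has such a multiple $sX$ in $\cJ$. The converse holds because $s$ is invertible in $\mathscr A$.

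It remains to prove \eqref{goal} when $i$ lies in a split component of type $A_1$ or $A_2$. Here closed walks have even length, and $P_i$ and $Q_i$ are palindromic. So we may assume that $c=\epsilon q^e$, with $\epsilon=\pm1$ and an integer $e\ge1$; in type $A_1$ only $e=1$ occurs. Let $X_k$ be the set of variables with value $\epsilon q^k$ that have color $i$ if $k\equiv e-1\pmod 2$, and the other color of the component otherwise. The leaving variables form $X_{-e-1}\cup X_{e-1}$, and the entering ones form $X_{1-e}\cup X_{e+1}$. We put all variables outside $\bigcup X_k$ last, in a compatible order.

\subsubsection{The case $e=1$}
List the sets $X_k$ by increasing $k$. Write $Q_{i,c}=Q'Q''$, where $Q'$ comes from $X_{-2}$ and $Q''=\prod_{t\in X_0}(u-qt)$. Divide $P_i=Q'P'+r'$. As in Lemma~\ref{lem:order}, the coefficients of $r'$ lie in $\widehat\cO\fa_o$, so their products with $\Delta$ lie in $\widehat J$.

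If $X_0$ is empty we are done. Otherwise let $t_l$ be its first variable. The relation $P_i^{(l)}(qt_l)=0$ gives $P'(qt_l)\in\widehat\cO\fa_o$. Since $\Delta/(V_o\omega_o)\in\widehat\cO$, we obtain
\[
\Delta\sum_{t\in X_0}\frac{t^sP'(qt)}{\prod_{t'\in X_0\setminus\{t\}}(t-t')}\in\widehat J\qquad(s\ge0).
\]
By Lagrange interpolation, these sums generate the same ideal as the coefficients of the remainder of $P'$ modulo $Q''$. This proves \eqref{goal}.

\subsubsection{The case $e\ge2$}
Put $Y=X_{e-2}$ and
\[
\alpha(y)=\prod_{t\in X_{e-3}}(y-qt),\qquad\beta(y)=\prod_{t\in X_{e-1}}(y-t/q).
\]
Let $\varrho$ be the resultant of $\alpha$ and $\beta$. For a splitting $Y=Y'\sqcup Y''$, take the order
\[
o:\qquad \dots,X_{-e-2},X_{-e-1};\quad Y',X_{e-1};\quad X_{-e},\dots,X_{e-3};\quad Y'';\quad X_e,X_{e+1},\dots
\]
Lemma~\ref{lem:order} applies to it. Up to a unit, $E_o=\prod_{y\in Y'}\alpha(y)\prod_{y\in Y''}\beta(y)$. Also $\varrho$ divides $\Delta/\Delta_o$, because $X_{e-1}$ precedes $X_{e-3}$. Let $V_Y$ be the Vandermonde determinant of $Y=\{y_l\}$. Symmetrizing gives
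\[
r\,\frac\Delta\varrho\cdot\frac{\det\big(h_k(y_l)\big)}{V_Y}\in\widehat J
\]
whenever each $h_k$ has the form $y^s\alpha$ or $y^s\beta$. The last fractions are the maximal minors of a presentation of the module
\[
\widehat\cO^\Gamma[y]\big/\big(\alpha,\beta,\textstyle\prod_l(y-y_l)\big),
\]
so they generate its zeroth Fitting ideal. This module is a quotient of $\widehat\cO^\Gamma[y]/(\alpha,\beta)$, whose zeroth Fitting ideal is $(\varrho)$. So the minors generate an ideal containing $\varrho$, and \eqref{goal} follows.

This proves the ``if'' part of (3). The last sentence of (3) follows, since $\cJ=0$ when $\I_0$ is empty.

\subsection{Failure in the remaining types}
Any other Satake component contains one of the following:
\begin{itemize}
\item an edge joining $i$ and $\tau i$;
\item a path $j\sim i\sim k$ with $\tau i=i$ and $\tau j=k$;
\item a path $j\sim i\sim k$ of fixed nodes.
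\end{itemize}
In each case we construct a $\Ub/\cJ$-module over $\bar\kk$ on which $\cK$ acts nontrivially. We take $\theta=0$, and all $v_l$ and $d_l$ not mentioned are zero. A character of $\La$ extends to a one-dimensional $\Ub/\cJ$-module with all $B_l(u)=0$ whenever the right sides of \eqref{U2} and \eqref{U3} vanish. For this it suffices that each $\Xi_l$, multiplied by $u-u^{-1}$ if $c_{l,\tau l}\ne0$, becomes a Laurent polynomial.

\subsubsection{An edge $i\to\tau i$}
Take $v_i=d_i=1$, and write $w=w_{i,1}$ and $z=z_{i,1}$. At $w=q^{1/2}$, $z=q^{3/2}$, the two poles $q^{\pm1}w$ of $\Xi_i$ are cancelled by the zeros $z$ and $w^{-1}$. So we get a one-dimensional module. On the other hand,
\[
f:=\Phi(B_{i,0}B_{\tau i,0})\doteq(1-qz/w)(1-q^{-3}w^2)
\]
lies in $\La$ and is nonzero at this point. Hence $B_{i,0}B_{\tau i,0}-f$ lies in $\cK\setminus\cJ$.

\medskip
In the other two cases we take $v_i=v_j=v_k=1$ and use the element
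\[
X=B_{i,1}B_{j,0}B_{k,0}B_{i,0}-q^2B_{i,0}B_{j,0}B_{k,0}B_{i,1}.
\]
In $\Phi(X)$, the terms that use the same index $a\in\cP_i$ twice cancel. The remaining terms use both $a$ and $\bar a$, so they have $|\nu|\le2$. By Theorem~\ref{thm:image}(2),
\begin{equation}\label{X}
X-X'\in\cK\quad\text{for some }X'\in F_2\Ub .
\end{equation}

\subsubsection{A path with $\tau j=k$}
Take $d_j=d_k=1$ and $z_{j,1}=z_{k,1}=q^2$. Write $\cP_j=\{b,b'\}$, and consider the curve
\[
w_{i,1}=t,\qquad w_b=q,\qquad w_{b'}=t/q.
\]
At $t=1$ the functions $\Xi_i,\Xi_j,\Xi_k$ are Laurent polynomials, so we get a one-dimensional module. By \eqref{C3}, for $a\in\cP_i$ and $\{c,c'\}=\cP_l$ with $l=j,k$,
\[
\chi_a\chi_{\bar a}\doteq\frac{\W_j(x_a)\W_k(x_a)}{(w_a^2-1)(w_a^2-q^4)},\qquad
\chi_c\chi_{\bar c}\doteq\frac{\Z_l(x_c)\W_i(x_c)}{(w_c-w_{c'})(w_c-q^2w_{c'})}.
\]
All of these vanish at $t=1$ along the curve. So the coefficient of $\sigma^0$ in the image of any product of one or two generators $B_{l,s}$ vanishes there too. The coefficient of $\sigma^0$ in $\Phi(X)$ is
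\[
\sum_{a\in\cP_i,\ c\in\cP_j}(x_a-q^2x_a^{-1})\,\sigma_a(\chi_c\chi_{\bar c})\,\chi_a\chi_{\bar a}.
\]
On the curve, $\chi_a\chi_{\bar a}$ is identically zero for $w_a=t$, and it has a simple zero at $t=1$ for $w_a=t^{-1}$. The factor $\sigma_a(\chi_c\chi_{\bar c})$ has a simple pole for $c=b$ and is regular for $c=b'$. So the sum has a nonzero value at $t=1$.

Write $X'=f+X''$, with $f\in\La$ and $X''$ a $\La$-combination of products of one or two generators $B_{l,s}$. Then $f$ is nonzero at $t=1$. So $X-X'$ acts on the module by the nonzero scalar $-f$.

\subsubsection{A path of fixed nodes}
Take $d_i=d_j=d_k=1$, with $z_{i,1}=q^3$ and $z_{j,1}=z_{k,1}=q^2$. Put $\{n\}=q^n+q^{-n}-u-u^{-1}$. Consider the two characters of $\La$ with $w_{j,1}=w_{k,1}=q$ and with $w_{i,1}=1$ or $q^2$. For nonzero constants $c_i,c_j,c_k$ and $l=j,k$, formula \eqref{Xi} gives
\[
\begin{array}{c|cc}
w_{i,1}&\Xi_i&\Xi_l\\\hline
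1&c_i\{3\}&c_l\\
q^2&c_i\{1\}&c_l\{2\}/\{0\}
\end{array}
\]
Let $M=\bar\kk m\oplus N\oplus\bar\kk m'$, where
\[
N=\bar\kk[s_j,s_k]/(s_j^2+c_j/q,\ s_k^2+c_k/q).
\]
Let $\La$ act on $m,m'$ by the first character and on $N$ by the second. For $l=j,k$, let $B_l(u)$ act by $\delta(u)s_l$ on $N$ and by zero on $m,m'$. Put
\[
B_i(u)m=\delta(q/u)\,1_N,\qquad B_i(u)(s_js_k)=\delta(qu)\,m'.
\]
Let $B_i(u)$ kill $1_N,s_j,s_k,m'$, and let the other currents act by zero.

We check the relations, with $l\in\{j,k\}$ throughout.
\begin{itemize}
\item A term with spectral value $x$ replaces a root $x/q$ of the corresponding $\W$ by $qx$. This gives \eqref{U1} and \eqref{T2}. Relation \eqref{U2} is clear.
\item In \eqref{U3} for $(i,l)$, each term is killed by its linear factor. For $(i,i)$ both sides vanish. For $(l,l)$ the relation holds on $m,m'$, and on $N$ it says $s_l^2=-c_l/q$.
\item The right side of \eqref{U4} for a pair $(g,g')$ of fixed nodes is $\delta(u_1u_2)$ times the difference of the two expansions of
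\[
\frac{(u-u^{-1})\,\Xi_g(u)}{q\,(qv+q^{-1}v^{-1}-u-u^{-1})}
\]
at $u=u_1$, applied after $B_{g'}(v)$. For $(i,l)$ this function is a Laurent polynomial, and the left side is zero. For $(l,i)$ it equals $c_l(u-u^{-1})/(q\{0\})$, whose residue at $1$ is $-2c_l/q$. So both sides equal $-2(c_l/q)\delta(u_1)\delta(u_2)B_i(v)$.
\item If $g\ne i,j,k$, then $B_g(u)=0$, and $\Xi_g$ is divisible by $\W_{g'}$ for each neighbor $g'$. So all relations involving $g$ hold.
\end{itemize}
Thus $M$ is a $\Ub/\cJ$-module. We have $Xm=(q^{-1}-q^3)m'$, whereas $F_2\Ub\cdot m\subset\bar\kk m\oplus N$. By \eqref{X}, $\cK$ acts nontrivially on $M$. This completes the proof of Theorem~\ref{thm:kernel}.\qed

\end{document}
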